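\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\fw}{\mathrm{fw}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\def\dd{\mathinner{.\,.}}

\title{Asymptotically Optimal String Sampling for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sampling scheme selects one of the $w$ length-$k$ substrings in every window of length $\ell=w+k-1$ of a text, looking only at that window. Minimizers and bidirectional string anchors are examples. The central question about such schemes is how small their density, the expected fraction of selected positions, can be. For forward schemes, whose selection never moves to the left, Kille et al.~[\emph{Bioinf.}~2025] gave a lower bound that is asymptotically attained when $k/w$ tends to an integer or to infinity. For the other ratios, neither the optimum nor a scheme that approaches it was known.

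We give schemes that approach the optimum for all parameters. We show that $w$ times the minimum density equals $D(\ell/w)+\tilde{\cO}(w^{-1/3})$, for a continuous and computable function $D$ that does not depend on the alphabet. For every fixed $\epsilon>0$, and all alphabet sizes and all $w$ and $k$, we construct in randomized polynomial time a scheme that samples a text in linear time and whose density is within a factor $1+\epsilon$ of the minimum. These results hold for forward schemes and, separately, for unrestricted schemes.

We then show that the bound of Kille et al.\ is not the optimum. Over large alphabets it is tight if and only if $k\equiv1\pmod w$. When $k/w$ tends to a non-integer, it is too small by a constant factor over every alphabet. Finally, we show that no other formula of the same kind can be tight: for forward schemes, $D$ is not piecewise algebraic.
\end{abstract}

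\section{Introduction}

\emph{Minimizers}~\cite{SWA,Roberts} are the standard way to represent a long text $T$ by a small set of its positions. Given integers $w$ and $k$, they select the smallest length-$k$ substring in each window of length $\ell=w+k-1$. Applications rely on two properties of this rule.
\begin{description}
\item[Property 1 (window guarantee):] Each window selects the starting position of one of its $w$ substrings of length $k$.
\item[Property 2 (local consistency):] Equal windows select the same relative position.
\end{description}
Any rule with these properties is a \emph{local scheme}. It is a \emph{forward scheme} if the selected position never moves to the left as the window slides to the right. The \emph{density} of a scheme is the expected fraction of positions that it selects in a random text. It governs the size of every index built on the sample.

Loukides, Pissis and Sweering~\cite{LPS} pointed out that minimizers lack good density guarantees for some combinations of $w$ and $k$. They introduced bidirectional string anchors (bd-anchors), a local scheme with $k=1$ whose reduced version has density $\cO(1/w)$. As every scheme has density at least $1/w$, what remains is the constant: \emph{what is the minimum density, and which scheme attains it?}

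The best lower bound for forward schemes is due to Kille et al.~\cite{Kille}. With $m=\lfloor\ell/w\rfloor$, it reads
\begin{equation}\label{eq:g}
g(\ell,w)=\max\left\{\frac{m+1}{\ell+1},\ \frac{m+2}{(m+1)w+1}\right\}.
\end{equation}
When $w\to\infty$ and $\ell/w\to\lambda$, the quantity $w\cdot g(\ell,w)$ tends to
\[
G(\lambda)=\max\left\{\frac{\lfloor\lambda\rfloor+1}{\lambda},\ \frac{\lfloor\lambda\rfloor+2}{\lfloor\lambda\rfloor+1}\right\}.
\]
The mod-minimizer~\cite{modmini} attains this value when $\lambda$ is an integer, and as $\lambda\to\infty$.

\begin{example}
Let $w=24$ and $k=13$, so that $\ell/w=3/2$. A minimizer with a random order has density about $2/25=0.08$, whereas $g(36,24)=3/49\approx0.061$. As $w$ grows at this ratio, the two values behave like $2/w$ and $1.5/w$.
\end{example}

This leaves three problems.
\begin{description}
\item[Optimal Schemes:] No scheme is known to be asymptotically optimal at any non-integer ratio $\ell/w$, although $k$ and $w$ are comparable in many applications. Finding an optimal scheme by integer programming takes time doubly exponential in $\ell$~\cite{Kille,Shur}.
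\item[Local Schemes:] The bound~\eqref{eq:g} does not cover schemes that are not forward, such as bd-anchors. For $k=1$, Schleimer et al.~\cite{SWA} placed the optimum between $1.5/(w+1)$ and $2/(w+1)$. This does not even show that an optimal constant exists.
\item[Tightness:] It is open whether~\eqref{eq:g} is the asymptotically optimal density of forward schemes.
\end{description}

We write $\opt_\sigma(\ell,w)$ for the minimum density over an alphabet of size $\sigma$. A superscript $\fw$ or $\loc$ specifies the class of schemes, and \emph{statements without a superscript hold for each of the two classes}. We use the word RAM model, in which a letter or a text position fits in a machine word. Our contributions are as follows.
\begin{enumerate}
\item In Section~\ref{sec:limit} we show that there is a continuous function $D$ such that
\[
w\cdot\opt_\sigma(\ell,w)=D(\ell/w)+\cO\big(w^{-1/3}\sqrt{\log w}\big),
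\]
uniformly in $\sigma\ge2$ and $k\ge1$ (Theorem~\ref{the:limit}). Thus only the ratio $k/w$ matters, and a binary alphabet is as good as any other. We give a sequence of finite problems whose values yield lower bounds on $D$ and converge to it at a known rate. In particular, the optimal constant in the problem of Schleimer et al.\ exists and can be computed to any precision.
\item In Section~\ref{sec:scheme} we show that, for every fixed $\epsilon>0$ and \emph{all} $\sigma$, $w$ and $k$, a scheme of density at most $(1+\epsilon)\,\opt_\sigma(\ell,w)$ can be constructed in randomized polynomial time. The scheme samples a text in one pass and linear time (Theorem~\ref{the:scheme}).
\item In Section~\ref{sec:lower} we improve the bound~\eqref{eq:g} for every $k\not\equiv1\pmod w$ (Theorem~\ref{the:lower}). It follows that $D^\fw(\lambda)=G(\lambda)$ \emph{if and only if} $\lambda$ is an integer. We also show that $D^\fw$ is not piecewise algebraic (Theorem~\ref{the:alg}). So asymptotic optimality at all ratios cannot be proved by matching~\eqref{eq:g} or any similar formula.
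\end{enumerate}

These results are theoretical. The running time grows very fast with $1/\epsilon$, and the improvement over~\eqref{eq:g} that we prove is numerically tiny. Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:related} reviews earlier work and the ideas that we take from it.

\section{Preliminaries}\label{sec:prel}

We write $[a]=\{0,\ldots,a-1\}$. Strings are over the alphabet $[\sigma]$, where $\sigma\geq 2$, and $T[i\dd j]$ denotes $T[i]\cdots T[j]$. Finite strings are indexed from $0$. A \emph{random text} is a string indexed by $\mathbb{Z}$ with independent uniform letters. We use the parameters $\ell\ge w\ge1$, so that $k=\ell-w+1$. Note that $k\equiv1\pmod w$ if and only if $w$ divides $\ell$.

\begin{definition}[Sampling scheme]
A \emph{local $(\ell,w)$-scheme} is a function $f:[\sigma]^\ell\to[w]$. In a text $T$, \emph{window} $i$ is $T[i\dd i+\ell-1]$, and it \emph{selects} the position $F(i)=i+f(T[i\dd i+\ell-1])$. The scheme is \emph{forward} if $F$ is non-decreasing for every $T$; equivalently, $f(aX)\le1+f(Xb)$ for all letters $a,b$ and all $X\in[\sigma]^{\ell-1}$. The \emph{density} $d(f)$ is the probability that position $0$ of a random text is selected by some window.
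\end{definition}

The expected sample size on a random string of length $n$ is $d(f)\,n+\cO(\ell)$, and $d(f)\ge1/w$. Whether position $0$ is selected depends only on its \emph{context} $T[-w+1\dd\ell-1]$, which has fewer than $2\ell$ letters. For a forward scheme, the \emph{jumps} $J_i=F(i+1)-F(i)$ lie in $\{0,\ldots,w\}$. Each positive jump selects one new position, so $d(f)=\PP[J_0>0]$. The minimum density $\opt_\sigma(\ell,w)$ is non-increasing in $\ell$, since a scheme may ignore letters, and in $w$, since it need not use its whole range.

We identify positions by short substrings. For $\ell\ge2$, let $\sigma'=\min\{\sigma,\ell^4\}$ and $t=\lceil4\log_{\sigma'}\ell\rceil\le\lceil4\log_2\ell\rceil$. The \emph{key} of position $p$ is the string $T[p\dd p+t-1]$ with each letter reduced modulo $\sigma'$. There are at most $\ell^8$ possible keys. We fix a uniformly random order on them, and the \emph{rank} of a position is the rank of its key in this order.

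\begin{lemma}\label{lem:keys}
In a random text, the keys of $2\ell$ consecutive positions are pairwise distinct with probability at least $1-4/\ell^2$.
\end{lemma}
\begin{proof}
If $\sigma'=\sigma$, two different positions have equal keys with probability $\sigma^{-t}\le\ell^{-4}$, whether or not the two fragments overlap. Otherwise $t=1$, and each residue has probability at most $2\ell^{-4}$. There are fewer than $2\ell^2$ pairs of positions.
\end{proof}

We will use the mod-minimizer of Groot Koerkamp and Pibiri~\cite{modmini}. We include its short analysis, as we need an explicit error term.

\begin{lemma}[\cite{modmini}]\label{lem:mod}
Suppose that $m'=\lfloor(\ell-t+1)/w\rfloor\ge1$. Let $x$ be the leftmost offset of minimum rank among the first $m'w$ positions of a window. Then $f=x\bmod w$ is a forward scheme, and $\EE[d(f)]\le\frac{m'+1}{m'w+1}+\frac4{\ell^2}$. In particular, $w\cdot\EE[d(f)]\le1+1/m'+4/\ell$.
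\end{lemma}
\begin{proof}
When the window advances, there are three cases. If the old minimum leaves, the old value of $f$ was $0$. If a new minimum enters, the new value of $f$ is $w-1$. In both cases the jump is positive. Otherwise $x$ decreases by one, and the jump is $w$ if $w$ divides the old $x$, and $0$ if not. So $f$ is forward. If the $m'w+1$ keys involved are distinct, the jump is positive exactly when the smallest of them is at one of the $m'+1$ offsets divisible by $w$. Lemma~\ref{lem:keys} completes the proof.
\end{proof}

\section{The Minimum Density}\label{sec:limit}

We compare every instance with a small one that has about the same ratio $\ell/w$.

\begin{definition}[Base instance]
For a real $\lambda\ge1$ and an integer $M\ge200$, let
\[
\ell_0=\lceil\lambda M\rceil,\qquad q=2\ell_0^2M^2,\qquad D_M(\lambda)=M\cdot\opt_q(\ell_0,M),\qquad\eta=\eta_M=\frac{\lceil6\sqrt{M\ln M}\rceil}{M}.
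\]
\end{definition}

The condition $M\ge200$ gives $\eta\le1$ and $\eta M\ge100$. Selecting the leftmost smallest of the first $M$ letters of a window is a forward scheme of density at most $2/(M+1)+M^2/q$. Hence $D_M(\lambda)\le3$. The goal of this section is the following theorem.

\begin{theorem}\label{the:limit}
There is a continuous non-increasing function $D:[1,\infty)\to[1,2]$ such that, for all $\sigma\ge2$ and $\ell\ge w\ge2$,
\[
\big|w\cdot\opt_\sigma(\ell,w)-D(\ell/w)\big|=\cO\big(w^{-1/3}\sqrt{\log w}\big),
\]
with an absolute implied constant. Moreover, for all $\lambda\ge1$ and $M\ge200$,
\begin{equation}\label{eq:hier}
D_M(\lambda)-1/M\ \le\ D(\lambda)\ \le\ D_M(\lambda)+4\eta_M .
\end{equation}
In particular, $D(\lambda)$ can be computed to any given precision for every rational $\lambda$.
\end{theorem}

\paragraph{From Long Windows to Short Windows.} For the lower bound, we treat blocks of letters as single letters and then shrink the alphabet.

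\begin{lemma}\label{lem:coarse}
Let $\ell'\ge w'\ge1$, $q'\ge2$ and $B\ge1$ be integers with $B\ell'\ge\ell$ and $Bw'\ge w$. Then
\[
\opt_{q'}(\ell',w')\le B\cdot\opt_\sigma(\ell,w)+2\ell'^2/q'.
\]
\end{lemma}
\begin{proof}
Let $f$ be an optimal $(\ell,w)$-scheme. Define an $(\ell',w')$-scheme $f_1$ over the alphabet $[\sigma]^B$ as follows. Concatenate the $\ell'$ blocks of the window, let $X$ be the length-$\ell$ prefix of the result, and output $\lfloor f(X)/B\rfloor$. Window $i$ of $f_1$ selects block $\lfloor F(iB)/B\rfloor$, so $f_1$ is forward if $f$ is. A block is selected only if $f$ selects one of its $B$ positions. Hence $d(f_1)\le B\cdot d(f)$.

Now choose a uniformly random map $\phi:[q']\to[\sigma]^B$. Let $f_2$ apply $\phi$ to each letter of its window and then apply $f_1$. Again, $f_2$ is forward if $f$ is. The letters of a random context over $[q']$ are pairwise distinct with probability at least $1-2\ell'^2/q'$. In that case their images under $\phi$ are independent and uniform. Thus $\EE[d(f_2)]\le d(f_1)+2\ell'^2/q'$, and some $\phi$ meets this bound.
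\end{proof}

Let $\ell=\lfloor\lambda w\rfloor$. Applying Lemma~\ref{lem:coarse} to the base instance with $B=\lceil w/M\rceil$ gives $D_M(\lambda)\le(w+M)\,\opt_\sigma(\ell,w)+1/M$. Since $D_M(\lambda)\le3$, we obtain
\begin{equation}\label{eq:low}
w\cdot\opt_\sigma(\ell,w)\ \ge\ D_M(\lambda)-1/M-3M/w .
\end{equation}

\paragraph{From Short Windows to Long Windows.} This reduction cannot simply be reversed, because a window does not know its position modulo $B$. Instead, we let the text define a sparse set of markers, and we run the small scheme on the markers. A window may then see too few markers. The probability of this does not vanish as $w$ grows, so such windows must also be handled at density $\cO(1/w)$, and without any move to the left.

Let $\ell=\lfloor\lambda w\rfloor$, suppose that $w\ge2Mt$, and let $f_0:[q]^{\ell_0}\to[M]$ be an optimal scheme for the base instance. Set
\[
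B=\lceil w/M\rceil,\qquad\rho=(1+\eta)M/w .
\]
Then $t\le B\le2w/M$ and $\rho\le2M/w\le1$. We \emph{mark} each possible key with probability $\rho$, and we give it a uniformly random \emph{token} in $[q]$. These choices are independent of each other and of the ranks. A position is a \emph{marker} if its key is marked. It is \emph{visible} in window $i$ if it lies in $[i,i+\ell-t]$. Window $i$ proceeds as follows.
\begin{enumerate}
\item Let $V_i$ be the string of the tokens of its visible markers, from left to right, truncated to length $\ell_0$ if it is longer. Let
\[
j(i)=\min\{f_0(Y): Y\in[q]^{\ell_0}\text{ has prefix }V_i\}.
\]
\item Let $P(i)$ be visible marker number $j(i)$, counting from $0$. If there is no such marker, let $P(i)=\infty$.
\item Let $C(i)$ be the leftmost position of minimum rank in $[i+w-2B,\,i+w-B-1]$.
\item Select $F(i)=\min\{P(i),C(i)\}$.
\end{enumerate}
The $B$ positions in Step~3 are visible, since $t\le B$ and $2B\le w\le\ell$. So $F(i)-i$ lies in $[w]$ and depends only on the window. We call this $(\ell,w)$-scheme the \emph{lift} of $f_0$.

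\begin{example}
For illustration, let $\ell_0=3$, and let $f_0$ select the smaller of the first two tokens. If window $i$ sees markers at $i+3$, $i+7$ and $i+12$, with tokens $5$, $2$ and $9$, then $j(i)=1$ and $P(i)=i+7$. If it sees only the first of these markers, then $j(i)=0$, because $f_0$ selects the first token in some completion of $V_i$.
\end{example}

\begin{lemma}\label{lem:forward}
If $f_0$ is forward, then so is its lift.
\end{lemma}
\begin{proof}
Let $P^*(i)$ be marker number $j(i)$ among \emph{all} markers at positions $\ge i$, or $\infty$ if there is none. An invisible marker at a position $\ge i$ lies to the right of $C(i)$, so $F(i)=\min\{P^*(i),C(i)\}$. The leftmost minimum $C(i)$ of a sliding interval is non-decreasing. It remains to show that $P^*(i)\le P^*(i+1)$.

If $i$ is not a marker, then $V_i$ is a prefix of $V_{i+1}$, so $j(i)\le j(i+1)$. Both windows count from the same marker, and the claim follows.

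If $i$ is a marker with token $y$, then $V_i=yU$, where $U$ is a prefix of $V_{i+1}$ of length at most $\ell_0-1$. Let $Y$ attain the minimum that defines $j(i+1)$. The string $y\cdot Y[0\dd\ell_0-2]$ has prefix $V_i$, and $f_0$ is forward. Hence
\[
j(i)\le f_0(y\cdot Y[0\dd\ell_0-2])\le1+f_0(Y)=1+j(i+1).
\]
Window $i+1$ starts counting one marker later than window $i$, and the claim follows again.
\end{proof}

\begin{lemma}\label{lem:lift}
The lift $f$ satisfies $w\cdot\EE[d(f)]\le D_M(\lambda)+4\eta$.
\end{lemma}
\begin{proof}
Whether position $0$ is selected depends only on the marks, the tokens and the relative ranks of the positions in $[-w+1,\ell-t]$. By Lemma~\ref{lem:keys}, their keys are distinct except with probability $4/\ell^2$. If they are distinct, these data are distributed as in the following \emph{ideal model}. Every position of $\mathbb{Z}$ is a marker with probability $\rho$, has a uniform token, and has a uniform real rank in $[0,1]$, all independently. We work in this model.

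The tokens of all the markers form a random text over $[q]$, independent of the positions of the markers. Call a marker \emph{chosen} if $f_0$ selects its token in that text. Position $0$ is a chosen marker with probability $\rho\cdot d(f_0)=(1+\eta)D_M(\lambda)/w$.

Call window $i$ \emph{full} if there are at least $M$ markers in $[i,i+w-2B-1]$ and at least $\ell_0$ visible markers. In a full window, $|V_i|=\ell_0$ and $j(i)=f_0(V_i)<M$, so $P(i)<C(i)$. Thus a full window selects a chosen marker.

Let $i_s=-w+1+sB$ for $0\le s\le M$. Let $\mathcal{E}$ be the event that, for some $s$,
\begin{itemize}
\item the set $[i_s,\,i_s+w-3B-1]\setminus\{0\}$ has fewer than $M$ markers, or
\item the set $[i_s,\,i_s+\ell-3B-1]\setminus\{0\}$ has fewer than $\ell_0$ markers.
\end{itemize}
For every $i\in[-w+1,0]$, some $i_s$ lies in $[i,i+B-1]$. The two sets for this $s$ are contained in $[i,i+w-2B-1]$ and $[i,i+\ell-t]$, respectively. So, unless $\mathcal{E}$ holds, every window that could select position $0$ is full.

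The two sets have at least $w-5B$ and $\lambda w-5B$ elements. Their expected numbers of markers are therefore at least $(1+\eta)(M-10)$ and $(1+\eta)(\lambda M-10)$. Since $\eta\le1$ and $\eta M\ge100$, in both cases the mean $\mu$ is at least $(1+\eta/2)\nu$, where $\nu\in\{M,\ell_0\}$ is the required number. By the Chernoff bound, a given set has fewer than $\nu$ markers with probability at most
\[
\exp\left(-\frac{(\mu-\nu)^2}{2\mu}\right)\le\exp\left(-\frac{\eta^2\nu}{8(1+\eta/2)}\right)\le\exp\left(-\frac{\eta^2M}{12}\right)\le M^{-3}.
\]
Hence $\PP[\mathcal{E}]\le2(M+1)M^{-3}\le4/M^2$.

Suppose that position $0$ is selected but is not a chosen marker. Then $\mathcal{E}$ holds, and $0$ is a marker or a value of $C$. It is a marker with probability $\rho\le2M/w$. It is a value of $C$ with probability $2/(B+1)\le2M/w$, because $C(i)\ne C(i+1)$ exactly when the smallest of the $B+1$ ranks involved is the first or the last. Both events are independent of $\mathcal{E}$, which depends only on the marks of positions other than $0$. Altogether,
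\[
w\cdot\EE[d(f)]\le(1+\eta)D_M(\lambda)+4M\cdot\frac4{M^2}+\frac{4w}{\ell^2}\le D_M(\lambda)+3\eta+\frac{18}M\le D_M(\lambda)+4\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:limit}]
By~\eqref{eq:low} and Lemmas~\ref{lem:forward} and~\ref{lem:lift}, for every $\sigma$, whenever $\ell=\lfloor\lambda w\rfloor$ and $w\ge2Mt$,
\begin{equation}\label{eq:sand}
D_M(\lambda)-1/M-3M/w\ \le\ w\cdot\opt_\sigma(\ell,w)\ \le\ D_M(\lambda)+4\eta_M .
\end{equation}
Fix $\lambda$ and $\sigma=2$, and let $w\to\infty$. As $t=\cO(\log w)$, the upper and lower limits of $w\cdot\opt_2(\lfloor\lambda w\rfloor,w)$ differ by at most $4\eta_M+1/M$, for every $M$. So the limit exists. We call it $D(\lambda)$. It satisfies~\eqref{eq:hier}, it is at least $1$, and it is non-increasing in $\lambda$. For rational $\lambda$, the number $D_M(\lambda)$ can be found by exhaustive search, which proves computability.

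For the error term, we may assume that $w$ exceeds an absolute constant. Let $\lambda=\ell/w$. If $\ell\le w^2$, take $M=\lceil w^{2/3}\rceil$. Then $w\ge2Mt$, and by~\eqref{eq:hier} and~\eqref{eq:sand} the error is at most $4\eta_M+1/M+3M/w=\cO(w^{-1/3}\sqrt{\log w})$. If $\ell>w^2$, then Lemma~\ref{lem:mod} applies with $m'\ge\lambda/2-1$ and gives $w\cdot\opt_\sigma(\ell,w)=1+\cO(1/\lambda)$. Applied to ever larger instances of ratio $\lambda$, it also gives $D(\lambda)=1+\cO(1/\lambda)$. Since $\lambda>w$, the error is $\cO(1/w)$.

Taking $\sigma=\ell^4$, so that $t=1$, Lemma~\ref{lem:mod} now yields
\begin{equation}\label{eq:int}
D(m)\le1+1/m\qquad\text{for every integer }m\ge1 .
\end{equation}
In particular, $D\le2$. Finally, let $\lambda<\lambda'$ be rational, and let $\ell\to\infty$ with $\ell/\lambda$ and $\ell/\lambda'$ integers. From $\opt_2(\ell,\ell/\lambda)\le\opt_2(\ell,\ell/\lambda')$ we get $\lambda D(\lambda)\le\lambda'D(\lambda')$. Hence $0\le D(\lambda)-D(\lambda')\le2(\lambda'-\lambda)$. By monotonicity this extends to real arguments, so $D$ is continuous.
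\end{proof}

The proof of Lemma~\ref{lem:coarse} works for any memoryless source, if the values of $\phi$ are drawn from that source. In particular, \eqref{eq:low} holds for the independent real hash values considered in~\cite{SWA}. Such values can simulate uniform letters, so the upper bound holds for them too. The optimal constant in the problem of Schleimer et al.\ is therefore $D^\loc(1)$.

\section{Sampling with Near-Minimum Density}\label{sec:scheme}

We now turn the lift into an approximation scheme that covers all parameters, including small $w$. Constants hidden in $\cO_\epsilon(\cdot)$ depend only on $\epsilon$.

\begin{theorem}\label{the:scheme}
For every $\epsilon>0$ there is a randomized algorithm that, given any $\sigma\ge2$ and $\ell\ge w\ge1$, constructs in $\cO_\epsilon(1)+\ell^{\cO(1)}$ time an $(\ell,w)$-scheme $f$ of the desired class with
\[
\EE[d(f)]\le(1+\epsilon)\,\opt_\sigma(\ell,w).
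\]
The sample of any text of length $n\geq\ell$ under $f$ can be computed in one pass in $\cO_\epsilon(n)$ time.
\end{theorem}
\begin{proof}
Assume that $\epsilon<1$. As $w\cdot\opt_\sigma(\ell,w)\ge1$, it suffices to achieve $w\cdot\EE[d(f)]\le w\cdot\opt_\sigma(\ell,w)+\cO(\epsilon)$ and then rescale $\epsilon$. Fix $M\ge200$ with $\eta_M\le\epsilon$. Let $\ell_1$ be sufficiently large in terms of $\epsilon$, and let $\lambda=\ell/w$. We distinguish three cases.
\begin{enumerate}
\item[(i)] $\ell\ge\ell_1$ and $\lambda\ge4/\epsilon$. We use the mod-minimizer. Here $t\le\ell/2$, so $m'\ge\lambda/2-1\ge1/\epsilon$. Lemma~\ref{lem:mod} gives $w\cdot\EE[d(f)]\le1+\cO(\epsilon)$.
\item[(ii)] $\ell\ge\ell_1$ and $\lambda<4/\epsilon$. Then $w>\epsilon\ell/4$, so $w\ge2Mt$ and $M/w\le\epsilon$ by the choice of $\ell_1$. The size of the base instance is bounded in terms of $\epsilon$. We solve it by exhaustive search and lift the solution. By Lemma~\ref{lem:lift} and~\eqref{eq:low}, the additive loss is at most $4\eta_M+1/M+3M/w=\cO(\epsilon)$.
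\item[(iii)] $\ell<\ell_1$. Let $q'=\lceil2\ell^3/\epsilon\rceil$. If $\sigma\le2\ell^2q'/\epsilon$, we find an optimal scheme by exhaustive search. Otherwise, we find an optimal $(\ell,w)$-scheme over $[q']$ and apply it to the letters reduced modulo $q'$. A reduced context is within total variation distance $2\ell q'/\sigma\le\epsilon/\ell$ of a uniform one, so the density is at most $\opt_{q'}(\ell,w)+\epsilon/\ell$. By Lemma~\ref{lem:coarse} with $B=1$, this is at most $\opt_\sigma(\ell,w)+2\epsilon/\ell$.
\end{enumerate}
In cases (i) and (ii), the ranks, marks and tokens are stored in a table with at most $\ell^8$ entries. We view a key as a number in base $\sigma'$ and update it in constant time per position. The sliding minimum of the ranks takes constant amortized time with a monotone queue. In case (ii), we also keep the visible markers in a queue, and $P(i)$ depends only on its first $\ell_0=\cO_\epsilon(1)$ entries. In case (iii), the window itself has length $\cO_\epsilon(1)$.
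\end{proof}

\paragraph{Discussion.} The construction has three further features.
\begin{enumerate}
\item \textbf{Success Probability}: Since $d(f)\ge\opt_\sigma(\ell,w)$ always holds, Markov's inequality applies to the excess. Running the algorithm with $\epsilon^2$ in place of $\epsilon$ gives $d(f)\le(1+\epsilon)\,\opt_\sigma(\ell,w)$ with probability at least $1-\epsilon$.
\item \textbf{Non-Random Texts}: In cases (i) and (ii), the upper bound uses the randomness of the text only through Lemma~\ref{lem:keys}. So, for $\ell\ge\ell_1$, the expected sample size is at most $(1+\epsilon)\,\opt_\sigma(\ell,w)\,n+\cO(\ell)$ on \emph{every} text of length $n$ in which equal keys are at least $2\ell$ positions apart.
\item \textbf{Indexing}: The index of~\cite{LPS} for patterns of length at least $\ell$ can be built on the sample of any local $(\ell,\ell)$-scheme, and it stores one pair of trie leaves per sampled position. Theorem~\ref{the:scheme} with $w=\ell$ minimizes their expected number on long random texts up to a factor $1+\epsilon$, among all possible definitions of anchors.
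\end{enumerate}

\section{Beyond the Lower Bound for Forward Schemes}\label{sec:lower}

In this section all schemes are forward. We prove the following result.

\begin{theorem}\label{the:lower}
For every integer $s\ge1$ there is a $\delta(s)>0$ with the following property. Let $\ell=mw+r$ with $m\ge1$ and $0<r<w$, and let $s=\lceil2\ell/\min\{r,w-r\}\rceil$. Then, for every $\sigma\ge2$,
\[
\opt^\fw_\sigma(\ell,w)\ \ge\ g(\ell,w)+\delta(s)/w .
\]
\end{theorem}

The two terms of~\eqref{eq:g} come from counting the selected positions in periodic texts of two different periods~\cite{Kille}. We show that both counts are too small whenever the scheme makes two small jumps in quick succession, and that no scheme can avoid such jumps. The second step uses a known consequence of Ramsey's theorem (cf.~\cite{AF}).

\begin{lemma}\label{lem:ramsey}
For every $s\ge1$ there is a $\pi(s)>0$ with the following property. Let $X_0,X_1,\ldots$ be independent and identically distributed, and let $c_j=c(X_j,\ldots,X_{j+s-1})$ for a function $c$ with values in $[s]$. Then $\PP[c_0=c_1=c_2]\ge\pi(s)$.
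\end{lemma}
\begin{proof}
By Ramsey's theorem, there is an $R$ such that every colouring of the $s$-subsets of $[R]$ with $s$ colours has an $(s+2)$-subset all of whose $s$-subsets have the same colour. Give $\{i_1<\cdots<i_s\}$ the colour $c(X_{i_1},\ldots,X_{i_s})$. Some $(s+2)$-subset is always monochromatic. Each fixed one is monochromatic with probability at most $\PP[c_0=c_1=c_2]$, since its variables are distributed as $X_0,\ldots,X_{s+1}$. So we can take $\pi(s)=1/\binom{R}{s+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:lower}]
Let $f$ be a forward scheme, and let $h=w-r+1$. Call an index $i$
\begin{itemize}
\item \emph{short} if $0<J_i\le r$;
\item \emph{crowded} if $J_i>0$ and there is a $j$ with $i<j<i+h$, $J_j>0$ and $J_i+J_j\le w$.
\end{itemize}
Being short depends on $N_1=\ell+1$ consecutive letters. Being crowded depends on $N_2=\ell+h=(m+1)w+1$ consecutive letters.

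We first bound the frequency of such indices from below. Let $u=\min\{r,w-r\}$ and $B=\lceil u/2\rceil$. Then $sB\ge\ell\ge w$. From $2B\le u+1$ and $1\le u\le w/2$, we get
\begin{equation}\label{eq:B}
2B-1\le r,\qquad2B\le h,\qquad3B-1\le w .
\end{equation}
Cut a random text into blocks of length $B$. The value $c_j=\lfloor(F(jB)-jB)/B\rfloor$ lies in $[s]$ and is a fixed function of blocks $j,\ldots,j+s-1$. By Lemma~\ref{lem:ramsey}, we have $c_0=c_1=c_2$ with probability at least $\pi(s)$. In that event, the offsets selected by windows $0$, $B$ and $2B$ differ pairwise by less than $B$. Therefore
\[
0<F(B)-F(0)\le2B-1,\qquad0<F(2B)-F(B),\qquad F(2B)-F(0)\le3B-1 .
\]
So there are indices $0\le i<B\le j<2B$ with $J_i>0$ and $J_j>0$. All jumps are non-negative, so $J_i\le2B-1$ and $J_i+J_j\le3B-1$. By~\eqref{eq:B}, index $i$ is both short and crowded. By a union bound over $i$ and shift invariance,
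\begin{equation}\label{eq:freq}
\PP[0\text{ is short}]\ge\pi(s)/B\qquad\text{and}\qquad\PP[0\text{ is crowded}]\ge\pi(s)/B .
\end{equation}

Now let $N\in\{N_1,N_2\}$, and run $f$ on the periodic repetition of a uniformly random string of length $N$. Then $F(i+N)=F(i)+N$, so the jumps have period $N$ and sum to $N$ over a period. Let $S$ be the number of positive jumps in a period. Since jumps are at most $w$, we have $S\ge S_0=\lceil N/w\rceil$. Here $S_0=m+1$ for $N=N_1$, and $S_0=m+2$ for $N=N_2$.

Let $A$ be the number of short indices in a period if $N=N_1$, and the number of crowded indices in a period if $N=N_2$. Clearly $A\le S$. We claim that $A>0$ implies $S\ge S_0+1$.
\begin{itemize}
\item If $N=N_1$, remove the jump at a short index. The other jumps sum to at least $N_1-r=mw+1$, so at least $m+1$ of them are positive. Thus $S\ge m+2$.
\item If $N=N_2$, remove the two jumps $J_i$ and $J_j$ of a crowded index. They are different jumps of the period, as $0<j-i<N_2$. The other jumps sum to at least $N_2-w=mw+1$. Thus $S\ge m+3$.
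\end{itemize}
When $S\ge S_0+1$, we have $S-S_0\ge S/(S_0+1)\ge A/(m+3)$. Hence $S\ge S_0+A/(m+3)$ always holds.

Any $N$ consecutive letters of the periodic text are independent and uniform. So $\EE[S]=N\cdot d(f)$, and $\EE[A]\ge N\pi(s)/B$ by~\eqref{eq:freq}. Taking expectations, we get
\[
d(f)\ge\frac{S_0}N+\frac{\pi(s)}{(m+3)B}.
\]
The two values of $S_0/N$ are the two terms of~\eqref{eq:g}. Finally, $B\le w$ and $s\ge4\ell/w\ge4m\ge m+3$. The theorem follows with $\delta(s)=\pi(s)/s$.
\end{proof}

\begin{corollary}\label{cor:tight}
We have $\inf_\sigma\opt^\fw_\sigma(\ell,w)=g(\ell,w)$ if and only if $k\equiv1\pmod w$. Furthermore, $D^\fw(\lambda)=G(\lambda)$ if $\lambda$ is an integer, and $D^\fw(\lambda)>G(\lambda)$ otherwise.
\end{corollary}
\begin{proof}
The equalities are known~\cite{Kille}. For $\ell=mw$, the proof of Lemma~\ref{lem:mod}, with the letters themselves as keys, gives density $(m+1)/(\ell+1)+\cO(\ell^2/\sigma)$. Likewise, \eqref{eq:int} matches $G(m)=1+1/m$. The strict inequalities follow from Theorem~\ref{the:lower}. Indeed, $\delta(s)$ does not depend on $\sigma$, and $s$ stays bounded when $\lambda$ is a fixed non-integer, $\ell=\lfloor\lambda w\rfloor$ and $w\to\infty$.
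\end{proof}

\paragraph{No Algebraic Formula Is Tight.} One might hope to repair~\eqref{eq:g} by adding further terms to the maximum. We rule this out by showing that, near $\lambda=1$, the gap is positive but smaller than every power of $\lambda-1$.

\begin{theorem}\label{the:alg}
For all $0<x<1$,
\begin{equation}\label{eq:flat}
0<D^\fw(1+x)-\frac2{1+x}\le13\,e^{-1/(9x)} .
\end{equation}
Consequently, if $\lambda_j>1$ and $\lambda_j\to1$, then no nonzero real polynomial vanishes at all the points $(\lambda_j,D^\fw(\lambda_j))$.
\end{theorem}
\begin{proof}
The first inequality follows from Corollary~\ref{cor:tight}, since $G(1+x)\ge2/(1+x)$. For the second, we may assume by continuity that $x$ is rational. Let $w$ be large with $xw$ an integer, and let $k=xw+1\le w$ and $N=w+k=\ell+1$. Theorem~\ref{the:limit} is uniform in $\sigma$, so we may choose the alphabet to be $[k]\times[N^4]$.

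We use a minimizer that prefers the words of a non-overlapping code (cf.~\cite{Blackburn,FNK,SUS}). Call a letter \emph{flagged} if its first coordinate is $0$, and call its second coordinate its \emph{value}. Call a length-$k$ fragment \emph{isolated} if its first letter is flagged and its other letters are not. Two isolated fragments cannot overlap. We order the length-$k$ fragments by putting the isolated ones first and, within each of the two groups, by the value of the first letter. Let $f$ select the leftmost smallest fragment of each window. This scheme is forward.

Run $f$ on a random text of period $N$, and let $S$ be the number of positive jumps in a period, so that $\EE[S]=N\cdot d(f)$. The $N$ values of a period are distinct except with probability at most $N^{-2}$, and this exception contributes at most $1/N$ to $\EE[S]$. Condition on the values being distinct, and on the flags.
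\begin{itemize}
\item Suppose that a period has at least two isolated fragments. Then the two smallest fragments are isolated, so they are disjoint modulo $N$. A window misses only one position modulo $N$, so it contains a copy of one of them. Hence $S\le2$.
\item Suppose that a period has at most one isolated fragment. We have $J_i>0$ exactly when the smallest of the $w+1$ fragments starting in $[i,i+w]$ is the first or the last. An isolated fragment causes this for at most two indices $i$ per period. If none of the $w+1$ fragments is isolated, the probability is $2/(w+1)$. So the conditional expectation of $S$ is at most $2+2N/(w+1)\le6$.
\end{itemize}
To bound the probability of the second case, take $2z$ disjoint segments of length $2k$ in a period, where $z=\lfloor N/(4k)\rfloor$. Independently for each segment, an isolated fragment starts in its first half with probability $k\cdot\frac1k(1-\frac1k)^{k-1}\ge1/e$. In the second case, this fails for all of the first $z$ segments or for all of the last $z$. Therefore
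\[
N\cdot d(f)\le2+8(1-1/e)^z+1/N .
\]
Letting $w\to\infty$ gives $D^\fw(1+x)\le\frac2{1+x}+8(1-1/e)^{1/(4x)-1}$, which implies~\eqref{eq:flat}.

For the last claim, let $x_j=\lambda_j-1$ and $y_j=D^\fw(\lambda_j)-2/\lambda_j$, where we may assume that $x_j<1$. Suppose that a nonzero polynomial $\Pi$ of degree $a$ vanishes at all the given points. Then $\Psi(x,y)=(1+x)^a\,\Pi(1+x,\,y+\frac2{1+x})$ is a nonzero polynomial that vanishes at every $(x_j,y_j)$. As $y_j>0$, we may divide $\Psi$ by a power of $y$ and assume that $\Psi(x,0)$ is not the zero polynomial. Then $|\Psi(x_j,0)|=\Omega(x_j^b)$ for some integer $b$. On the other hand, $|\Psi(x_j,0)|=|\Psi(x_j,0)-\Psi(x_j,y_j)|=\cO(y_j)=\cO(e^{-1/(9x_j)})$. This is a contradiction.
\end{proof}

\paragraph{Discussion.} Any expression formed from $\lambda$, $\lfloor\lambda\rfloor$ and real constants by finitely many arithmetic operations, roots, maxima and minima is piecewise algebraic on $(1,2)$. By Theorem~\ref{the:alg}, no such expression equals $D^\fw$. This is a reason to describe the optimum by a convergent sequence of bounds, as in~\eqref{eq:hier}. We have not evaluated $D$ numerically at any non-integer ratio. We also leave open the order of magnitude of the gap in~\eqref{eq:flat}. Our lower bound on it comes from Ramsey numbers, and it is the reciprocal of a tower of height $\cO(1/x)$.

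\section{Other Works on Sampling Density}\label{sec:related}

\paragraph{Constructions.} Mar\c{c}ais et al.~\cite{MDK} compared minimizers, forward schemes and local schemes, and they showed that density $1/w$ can be approached when $w$ is fixed and $k\to\infty$. The mod-minimizer~\cite{modmini} achieves this with a simple rule. For $k=1$, density $\cO(1/w)$ is achieved by reduced bd-anchors~\cite{LPS}, and SUS-anchors come close to $2/(w+1)$ in experiments~\cite{SUS}. For $k$ comparable to $w$, Miniception~\cite{ZKM}, the open-closed mod-minimizer~\cite{OC} and GreedyMini~\cite{Greedy} improve on random minimizers. None of them is known to be asymptotically optimal at a non-integer ratio. Exactly optimal schemes have been computed for small parameters, by integer programming~\cite{Kille} and, for minimizers, in time linear in $w$ and doubly exponential in $k$~\cite{Shur}.

Our constructions use two familiar ideas. The first is to replace a text by the sequence of its hashed landmarks, as in minimizer-space de Bruijn graphs~\cite{mdbg}. What Section~\ref{sec:limit} adds is that an arbitrary scheme can be run on this sequence while keeping the window guarantee and the forward property, and that asymptotically nothing is lost. The second, used in Theorem~\ref{the:alg}, is to prefer substrings that cannot overlap~\cite{Blackburn,FNK,SUS}.

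\paragraph{Lower Bounds.} The bound $1.5/(w+1)$ of~\cite{SWA} was extended to general $k$ in~\cite{MDK,modmini}. The argument with periodic texts in Section~\ref{sec:lower} is that of Kille et al.~\cite{Kille}. They also give a refinement of~\eqref{eq:g} for finite alphabets, which accounts for non-primitive periods. It exceeds~\eqref{eq:g} by an amount exponentially small in $\ell$. So Theorem~\ref{the:lower} improves on it too, at every non-integer ratio and for all large $w$.

\paragraph{Sliding Window Processes.} Alon and Feldheim~\cite{AF} showed that a function of a sliding window of independent variables cannot avoid constant or monotone runs, and they gave tower-type bounds on the probability of such runs. Lemma~\ref{lem:ramsey} is a weak form of their result. We apply it to blocks of length proportional to $w$, which is why the gain survives as $w\to\infty$. For $w=2$, minimizing the density over large alphabets amounts to a problem of Trotter and Winkler~\cite{TW} on shift pairs. The strict inequality in Corollary~\ref{cor:tight} for $w=2$ follows from their theorem that the corresponding constants increase strictly with the window length. Majer and Novaga~\cite{MN} relate those constants to independent sets in de Bruijn graphs.

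\end{document}
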